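\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\sq}{\Sigma_{n,2d}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Least Hilbert Function of a Maximal Positive Gorenstein Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximal positive Gorenstein ideals $I$ with socle of degree $2d$ correspond to the extreme rays of the cone dual to sums of squares. Blekherman proved that $\codim I_d\geq 3d-2$ unless the socle is a point evaluation. We find the optimal bound in terms of the number $m=\codim I_1$ of essential variables: $\codim I_d\geq md-2$. It is attained for all $m$ and $d$ for which such ideals exist, and we determine the least Hilbert function in every degree. For $d\geq 3$ we show that equality holds exactly for complete intersections of two forms of degree $d$ on an arithmetically Gorenstein curve of degree $m$ and genus one. As an application we obtain a criterion for the truncated moment problem that places no bound on the rank of the moment matrix.
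\end{abstract}

\maketitle

\section{Introduction}

A sum of squares of real forms is nonnegative. By a theorem of Hilbert, the converse holds for forms of degree $2d$ in $n$ variables only if $n\leq 2$, or $d=1$, or $(n,d)=(3,2)$. In the remaining cases sums of squares satisfy linear inequalities that do not follow from nonnegativity, and one would like to know what these inequalities look like.

Let $S=\RR[x_1,\dots,x_n]$ and let $\sq\subset S_{2d}$ be the cone of sums of squares. Its dual cone is
$$\sq^*=\{\ell\in S_{2d}^* \mid \ell(p^2)\geq 0 \text{ for all } p\in S_d\}.$$
The simplest extreme rays of $\sq^*$ are the point evaluations $\ell_v(p)=p(v)$, $v\in\RR^n$. A nonzero functional $\ell\in S_{2d}^*$ determines a Gorenstein ideal $I=I(\ell)$, which contains all forms of degree greater than $2d$ and is given in lower degrees by
$$I_k=\{p\in S_k \mid \ell(pq)=0 \text{ for all } q\in S_{2d-k}\}.$$
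Following \cite{B2}, we call $\ell$ the \textit{socle} of $I$. The ideal is \textit{positive} if $\ell\in\sq^*$, and \textit{maximal} if $\ell$ spans an extreme ray of $\sq^*$. We write $h_k=\codim I_k$. Then $h_k=h_{2d-k}$, and $h_d$ is the rank of the \textit{moment matrix} of $\ell$, that is, of the quadratic form $p\mapsto \ell(p^2)$ on $S_d$. Our starting point is the main theorem of \cite{B2}.

\begin{theorem}[Blekherman {\cite[Theorem 2.1, Proposition 4.2]{B2}}]\label{THM Prev}
A positive Gorenstein ideal $I$ with socle $\ell$ of degree $2d$ is maximal if and only if $I_dS_d=I_{2d}$. If $I$ is maximal and $\ell$ is not a point evaluation, then $I_d$ has no common zero in $\CC\PP^{n-1}$, and $h_d\geq 3d-2$ for $d\geq 3$, while $h_d\geq 6$ for $d=2$.
\end{theorem}

Blekherman and Sinn \cite{BS} went on to study which ranks $h_d$ occur for ternary forms. Blekherman, Sinn and Velasco \cite{BSV} bounded the least rank on an arbitrary variety in terms of its linear syzygies.

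The bounds of Theorem \ref{THM Prev} are attained in three variables for $d\geq3$ and in four for $d=2$. It is remarked in \cite[Section 2]{B2} that better bounds are possible in terms of $h_1$. This is the number of \textit{essential variables} of $\ell$: the value $\ell(p)$ depends only on the restriction of $p$ to the $h_1$-dimensional subspace defined by $I_1$. For arbitrary Gorenstein ideals the least value of $h_d$ grows sublinearly in $h_1$ \cite{MNZ}. Here we find the exact answer for maximal positive ideals.

\section{Results}

\begin{theorem}\label{THM Main}
Let $I$ be a maximal positive Gorenstein ideal whose socle has degree $2d\geq4$ and is not a point evaluation. Let $m=\codim I_1$. Then
\begin{equation}\label{EQN Increments}
h_k-h_{k-1}\geq m \quad\text{for } 2\leq k\leq d-1, \qquad\qquad h_d-h_{d-1}\geq m-2.
\end{equation}
Consequently $\codim I_k\geq mk$ for $1\leq k\leq d-1$, and
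$$\codim I_d\geq md-2.$$
For all $3\leq m\leq n$ and $d\geq 2$ with $(m,d)\neq(3,2)$ there is such an ideal for which all these inequalities are equalities.
\end{theorem}

By Hilbert's theorem no other pairs $(m,d)$ occur. The two bounds of Theorem \ref{THM Prev} are thus the values of $md-2$ at the smallest possible $m$.

The last inequality in \eqref{EQN Increments}, and with it the bound for $d=2$, follows quickly from a rank inequality for biquadratic forms that was recently proved in \cite{Int} (Theorem \ref{THM Rank} below). The new part of the lower bound is the inequality in the intermediate degrees, which produces the factor $d$.

For $d\geq 3$ we also classify the ideals that attain the bound. We may assume that $m=n$. By a \textit{normal curve of genus one} we mean a real subscheme $C\subset\PP^{n-1}$ whose homogeneous coordinate ring is Gorenstein and has dimension $nk$ in each degree $k\geq1$. Such a curve has degree $n$ and arithmetic genus one. Examples are plane cubics, intersections of two quadrics in $\PP^3$, elliptic normal curves, and the cycle of $n$ lines through the coordinate points.

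\begin{theorem}\label{THM Equality}
Let $n,d\geq 3$ and let $I$ be a positive Gorenstein ideal with socle of degree $2d$ and $I_1=0$. Then $I$ is maximal with $\codim I_d=nd-2$ if and only if
$$I=I(C)+(f,g),$$
where $C$ is a normal curve of genus one and $f,g\in S_d$ have no common zero on $C$.
\end{theorem}

For $n=d=3$ this is the description by three cubics found in \cite{B1}.

The \textit{truncated moment problem} asks which functionals $\ell\in\sq^*$ are integrals against a measure. Two known sufficient conditions are flatness, $h_d=h_{d-1}$ \cite{CF}, and low rank, $h_d\leq 3d-3$ \cite{B2}. Since Theorem \ref{THM Main} bounds the increments of the Hilbert function, it gives a common generalization.

\begin{cor}\label{COR Moments}
Let $d\geq 2$, let $0\neq\ell\in\sq^*$, and let $s$ be the least of the numbers $h_d-h_{d-1}+2$ and $h_k-h_{k-1}$, $2\leq k\leq d-1$. In any decomposition of $\ell$ into extreme rays, each summand is a point evaluation or has at most $\min\{s,(h_d+2)/d\}$ essential variables. If $s\leq 2$, or if $d=2$ and $s\leq 3$, then $\ell$ is a sum of exactly $h_d$ point evaluations.
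\end{cor}

For example, suppose that the optimal functional in the sum of squares relaxation for minimizing a form on the sphere has $h_k-h_{k-1}\leq 2$ for a single $k$ with $2\leq k\leq d-1$. Then the relaxation is exact, whatever the rank of the moment matrix. The ternary examples of Theorem \ref{THM Main} show that in this criterion for a representing measure $2$ cannot be replaced by $3$.

Our classification does not cover socle degree $4$.

\begin{question}
Which maximal positive Gorenstein ideals have Hilbert function $(1,m,2m-2,m,1)$?
\end{question}

\section{Flat Products}

Let $V$ and $M$ be finite dimensional real vector spaces and let $H$ be a Euclidean space. A \textit{flat product} is a bilinear map $V\times M\to H$, $(a,f)\mapsto af$, whose values span $H$ and satisfy
\begin{equation}\label{EQN Flat}
\ip{af}{bg}=\ip{ag}{bf}\qquad\text{for all } a,b\in V,\ f,g\in M.
\end{equation}
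These are the flat bilinear forms of Cartan and Moore \cite{Moore}. We always factor out the elements of $V$ and $M$ whose products are all zero. We call $\dim H$ the \textit{rank}. A symmetric operator $T$ on $H$ is \textit{Hankel} if $\ip{T(af)}{bg}=\ip{T(ag)}{bf}$ identically. The product is \textit{extreme} if $H\neq0$ and all Hankel operators are scalar.

We extend the product and $\ip{\cdot}{\cdot}$ bilinearly over $\CC$. By \eqref{EQN Flat} we have $\ip{af}{\bar a\bar f}=\ip{a\bar f}{\bar af}$. Hence $af=0$ implies $a\bar f=0$, so that the real and imaginary parts of $a$ annihilate those of $f$.

A \textit{null pair} is a pair of nonzero real subspaces $U\subset V$, $F\subset M$, each of which is the annihilator of the other. By \eqref{EQN Flat} the spans $UM$ and $VF$ are then orthogonal.

\begin{lemma}\label{LEMMA Finite}
There are finitely many null pairs. Hence a general element of $V_\CC$ or $M_\CC$ is not a zero divisor.
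\end{lemma}
\begin{proof}
Consider the variety defined by $UF=0$ in a product of Grassmannians. A tangent vector at a null pair consists of maps $\theta:U\to V/U$ and $\theta':F\to M/F$ with $\theta(u)g+u\theta'(g)=0$ for all $u\in U$, $g\in F$. The two terms are orthogonal, so both vanish, and $\theta=\theta'=0$. Thus null pairs are isolated points. Every zero divisor lies in the complexification of a member of a null pair.
\end{proof}

Let $X\subset V_\CC\otimes M_\CC$ be the cone of tensors of rank at most one, and define $\mu:X\to H_\CC$ by $\mu(a\otimes f)=af$. For subspaces $U\subset V$ and $F\subset M$ let $J(U,F)$ be the Zariski closure of $\{ug\mid u\in U_\CC,\ g\in F_\CC\}$. The next argument adapts Armendariz's lemma on polynomials over reduced rings \cite{Arm}.

\begin{lemma}\label{LEMMA Poles}
Let $e\neq0$ and let $Y$ be an irreducible curve in $\mu^{-1}(e)$. At any place of $Y$, the coefficients of the polar part of $a\otimes f$ lie in the sum of the spaces $(U\otimes F)_\CC$, taken over the null pairs with $e\in J(U,M)+J(V,F)$. In particular, if $e$ lies in none of the spaces $(UM+VF)_\CC$, then $\mu^{-1}(e)$ is finite.
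\end{lemma}
\begin{proof}
Write $a=\sum a_it^i$ and $f=\sum f_jt^j$ as Laurent series in a local parameter. We show by induction on $l<0$ that $a_if_j=0$ whenever $i+j=l$. We have $\sum_{i+j=l}a_if_j=0$. For two terms with $i<i'$ the induction gives $a_if_{j'}=0$, and so
$$\ip{a_if_j}{\bar a_{i'}\bar f_{j'}}=\ip{a_i\bar f_{j'}}{\bar a_{i'}f_j}=0.$$
The terms are therefore orthogonal in the Hermitian sense, and each of them vanishes.

Now let $a_i\otimes f_j\neq0$ with $i+j<0$. Let $F$ be the annihilator of all $a_l$ with $l\leq i$, and let $U$ be the annihilator of $F$. This is a null pair, with $a_l\in U_\CC$ for $l\leq i$ and $f_l\in F_\CC$ for $l<-i$. Moreover
$$e=\sum_l a_lf_{-l}=\lim_{t\to0}\Big(\sum_{l\leq i}a_lt^l\Big)f+\lim_{t\to0}\,a\Big(\sum_{l<-i}f_lt^l\Big)\in J(U,M)+J(V,F).$$
The last statement follows because $a\otimes f$ has a pole on every curve.
\end{proof}

\begin{theorem}\label{THM Rank}
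An extreme flat product satisfies $\dim H\geq \dim V+\dim M-2$.
\end{theorem}

This statement is not new. It is the real version of a conjecture of Leinaas, Myrheim and Sollid \cite{LMS} on quantum states with positive partial transpose. Chen and Djokovi\'c \cite{CD} proved the conjecture when one factor has dimension at most $4$, and the real version appears in the recent preprint \cite[Corollary 8.1]{Int}. To keep the paper self-contained we give a proof in Section \ref{SEC Rank}.

\section{Proofs of Dimension Results}\label{SEC Dimension}

Let $I=I(\ell)$ be positive and let $A=S/I$. For $k\leq d$ put
$$\ip{v}{w}=\ell\big((x_1^2+\dots+x_n^2)^{d-k}vw\big),\qquad v,w\in S_k.$$
This form is positive semidefinite. If $\ip vv=0$ then $vS_{d-k}\subset I_d$, so its kernel is $I_k$. Hence multiplication $A_1\times A_{k-1}\to A_k$ is a flat product. We fix general real linear forms $x,y$ and put $B=A/xA$. By Lemma \ref{LEMMA Finite}, multiplication by $x$ or $y$ is injective on $A_{k-1}$, and
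\begin{equation}\label{EQN B}
\dim B_k=h_k-h_{k-1}\qquad\text{for } k\leq d.
\end{equation}

Now let $I$ be as in Theorem \ref{THM Main}. After restricting to the subspace defined by $I_1$ we may assume that $m=n\geq3$. By Theorem \ref{THM Prev}, the forms in $I_d$ have no common zero, and every functional vanishing on $I_dS_d$ is a multiple of $\ell$.

\begin{lemma}\label{LEMMA Top}
The product $A_1\times A_{d-1}\to A_d$ is extreme. Hence $\dim B_d\geq n-2$.
\end{lemma}
\begin{proof}
If $T$ is Hankel, then $\ip{T(a_1\cdots a_d)}{b_1\cdots b_d}$ is symmetric in all $2d$ linear forms. It defines a functional on $S_{2d}$ vanishing on $I_dS_d$, so $T$ is scalar. Now apply Theorem \ref{THM Rank}.
\end{proof}

\begin{lemma}\label{LEMMA Lefschetz}
For $k\leq d-1$ the map $y^{k-1}:B_1\to B_k$ is injective.
\end{lemma}
\begin{proof}
We may assume $k\geq2$. Let $(U,F)$ be a null pair of $A_1\times A_{k-1}\to A_k$. We claim that $UA_{k-1}+A_1F\neq A_k$. Otherwise $A_{d-1}=M'+M''$ with $M'=UA_{d-2}$ and $M''=A_{d-k}F$. Since $UF=0$, the nonzero spaces $A_1M'$ and $A_1M''$ are orthogonal in $A_d$. The projection onto $A_1M'$ is then Hankel, contrary to Lemma \ref{LEMMA Top}.

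The $k$-th powers span $A_k$, so $y^k$ lies in none of the finitely many spaces $UA_{k-1}+A_1F$. We now work over $\CC$. The space $L=y^{k-1}A_1$ has dimension $n$, and by Lemma \ref{LEMMA Poles} the fiber of $\mu$ over a general point of $L$ is finite.

Let $r=\dim(L\cap aA_{k-1})$ for general $a\in A_1$. The tensors $a\otimes f$ with $a$ general and $af\in L$ form an irreducible set of dimension $n+r-1$. It dominates $L$, since it contains the tensors $a\otimes y^{k-1}$. Therefore $r=1$. This means that $by^{k-1}\in xA_{k-1}$ only if $b$ is a multiple of $x$.
\end{proof}

Thus $\dim B_k\geq n-1$. Equality is the growth of a rational normal curve, and we must exclude it. This step is analogous to Castelnuovo's lemma and to the linear Vosper theorem of \cite{BSZ}.

\begin{prop}\label{PROP Middle}
For $2\leq k\leq d-1$ we have $\dim B_k\geq n$.
\end{prop}
\begin{proof}
Suppose not. Then $B_k=y^{k-1}B_1$, so $B_{k+1}=y^{k-1}B_2\subset yB_k=y^kB_1$, and so on. We may therefore take $k=d-1$. The map $y^{k-1}:B_1\to B_k$ is bijective. The map $y^k:B_1\to B_d$ is surjective, and its kernel $N$ has dimension at most $1$ by Lemma \ref{LEMMA Top}.

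Define a commutative product $*$ on $B_1$ with unit $y$, operators $R_g$ on $B_1$ for $g\in B_{k-1}$, and a symmetric pairing $\beta$ with values in $B_d$, by
$$y^{k-1}(a*b)=y^{k-2}ab,\qquad y^{k-1}R_g(b)=gb,\qquad \beta(a,b)=y^{k-1}ab=y^k(a*b).$$
Since $\beta(R_ga,b)=gab$, every $R_g$ is self-adjoint for $\beta$. So is $*$-multiplication by $a$, which is $R_g$ for $g=y^{k-2}a$. Multiplying by $y^k$, we see that the operators
\begin{equation}\label{EQN Errors}
b\mapsto a*(a'*b)-a'*(a*b)\qquad\text{and}\qquad b\mapsto R_g(b)-R_g(y)*b
\end{equation}
take values in $N$.

Let $\mathfrak a\neq B_1$ be a $*$-ideal containing the images of all the operators \eqref{EQN Errors}. Then $B_1/\mathfrak a$ is an associative algebra, so it has a character $p$ with values in $\CC$. We regard $p$ as a point with $x(p)=0$ and $y(p)=1$. The functional $\varphi(y^{k-1}b)=b(p)$ on $B_k$ satisfies $\varphi(gb)=\varphi(gy)b(p)$. Replacing the factors of a product of linear forms by $y$ one at a time, we find that $\varphi$ is evaluation at $p$. Hence $I_k$ vanishes at $p$. If moreover $N\subset\mathfrak a$, then $\varphi'(y^kb)=b(p)$ is well defined on $B_d$. It satisfies $\varphi'(y^{k-1}a\cdot b)=\varphi(y^{k-1}a)b(p)$, so $I_d$ vanishes at $p$, which is impossible.

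It follows that no proper $*$-ideal contains $N$. So $N=\RR\nu\neq0$, $\dim B_d=n-2$, and $\beta(\nu,\cdot)\neq0$ because $N$ is not an ideal. The first operator in \eqref{EQN Errors} has the form $b\mapsto\lambda(b)\nu$ and is skew-adjoint. Thus $\lambda(b)\beta(\nu,b)=0$ for all $b$, and $\lambda=0$. Hence $*$ is associative. Then $\nu*B_1$ is an ideal containing $N$, so it equals $B_1$, and $\beta(\nu,\cdot)$ has rank $n-2$.

\textit{Suppose that $n\geq4$.} The second operator in \eqref{EQN Errors} has the form $b\mapsto\lambda(b)\nu$ and is self-adjoint, so $\lambda(a)\beta(\nu,b)=\lambda(b)\beta(\nu,a)$. As $\beta(\nu,\cdot)$ has rank at least $2$, we get $\lambda=0$. We may therefore take $\mathfrak a=0$, and $I_k$ has a zero on the general hyperplane $x=0$. So the zero set $\V(I_k)$ contains a curve. On the other hand, the degree $d$ part of $S/(x,I_k)$ is spanned by $y^kS_1$, by the computation at the start of the proof. Hence
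$$\codim S_1I_k\leq h_k+n-1=h_d+1.$$
Thus $I_d$ is spanned by $S_1I_k$ and at most one more form. It has a zero on the curve, which is a contradiction.

\textit{Suppose that $n=3$.} Let $x,y,z$ be a basis of $A_1$ and let the unit vector $\xi\in A_d$ span $(xA_{d-1})^\perp$. The functionals $g\mapsto\ip{\xi}{yg}$ and $g\mapsto\ip{\xi}{zg}$ are independent, since otherwise $\ip{\xi}{\cdot}$ would be a multiple of evaluation at a zero of $I_d$. So they form a basis of $B_{d-1}^*$.

There are symmetric operators $Y,Z$ on $A_d$ with $Y(xg)=yg$ and $Z(xg)=zg$ for all $g\in A_{d-1}$, and we are free to add multiples of $\xi\xi^T$ to them. The vector $Y(zg)-Z(yg)$ is orthogonal to $xA_{d-1}$ and vanishes for $g\in xA_{d-2}$. It therefore equals $\omega(g)\xi$ with $\omega\in B_{d-1}^*$, and we can use our freedom to make $\omega=0$. Then the skew-symmetric operator $[Y,Z]$ vanishes on the hyperplane $xA_{d-1}$, so it is zero. A common eigenvector of $Y$ and $Z$, with eigenvalues $\lambda$ and $\lambda'$, is orthogonal to $(y-\lambda x)A_{d-1}+(z-\lambda'x)A_{d-1}$. So $I_d$ vanishes at $(1,\lambda,\lambda')$, again a contradiction.
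\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Main}]
The inequalities follow from \eqref{EQN B}, Lemma \ref{LEMMA Top} and Proposition \ref{PROP Middle}.

For tightness we may take $m=n$, since $\Sigma_{m,2d}^*$ is a face of $\sq^*$. We use the construction of \cite{B1,B2}, with the plane cubic replaced by a real elliptic curve $C\subset\PP^{n-1}$, embedded by $n$ times its origin. This is a normal curve of genus one, and $I(C)$ is generated by quadrics if $n\geq4$ and by a cubic if $n=3$.

Choose $r=nd$ distinct real points of $C$ with sum zero, and let $v_1,\dots,v_r\in\RR^n$ represent them. They are cut out on $C$ by a form $f\in S_d$. By Riemann--Roch, the values of forms $p\in S_d$ satisfy exactly one relation $\sum u_ip(v_i)=0$, and all $u_i$ are nonzero. By the Cauchy--Schwarz inequality the nonzero functional
$$\ell=\sum_{i<r}\ell_{v_i}-\frac{u_r^2}{u_1^2+\dots+u_{r-1}^2}\,\ell_{v_r}$$
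lies in $\sq^*$. Choose $g\in S_d$ with $g(v_i)=u_i$ for $i<r$. Then $\ell(g^2)=0$, so $g\in I(\ell)$. Also $g(v_r)\neq0$, so $f$ and $g$ have no common zero on $C$. Hence $I(C)+(f,g)$ is a Gorenstein ideal, and its quotient ring has Hilbert series
\begin{equation}\label{EQN Series}
(1+(n-2)t+t^2)(1+t+\dots+t^{d-1})^2.
\end{equation}
This ideal is contained in $I(\ell)$ and has socle degree $2d$, so it equals $I(\ell)$. It is generated in degrees at most $d$, so it is maximal by Theorem \ref{THM Prev}. By \eqref{EQN Series} we have $h_k=nk$ for $1\leq k\leq d-1$ and $h_d=nd-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Moments}]
Let $\ell=\ell'+\ell''$ in $\sq^*$ with $\ell'\neq0$. The description of $I_k$ as the kernel of a semidefinite form shows that $I(\ell)_k\subset I(\ell')_k$ for $k\leq d$. By \eqref{EQN B}, the rank and the increments $h_k-h_{k-1}$ of $\ell'$ are at most those of $\ell$. The first claim now follows from Theorem \ref{THM Main}.

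Under the hypothesis of the second claim, Hilbert's theorem shows that all extreme summands are point evaluations. Subtract from $\ell$ the largest multiple of one of them that keeps it in $\sq^*$. The rank drops by one and the hypothesis is inherited, so we finish by induction.
\end{proof}

\section{Proof of the Classification Theorem}

\begin{proof}[Proof of Theorem \ref{THM Equality}]
An Artinian reduction of a normal curve of genus one has Hilbert function $(1,n-2,1)$, so $I(C)$ is generated in degrees at most $3\leq d$. The ``if'' direction therefore follows from Theorem \ref{THM Prev} and \eqref{EQN Series}.

Conversely, let $I$ be maximal with $h_d=nd-2$. By \eqref{EQN Increments} we have $h_k=nk$ for $1\leq k\leq d-1$. If $n=3$, then $I$ contains a cubic, and $I_d$ is spanned by its multiples and two more forms. These three forms have no common zero. They generate a Gorenstein ideal with socle degree $2d$, which must be $I$.

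Let $n\geq4$. We keep the notation of Section \ref{SEC Dimension} and put $R=S/(I_2)$. Let $Z$ be a complement to the span of $x,y$ in $S_1$. By Lemma \ref{LEMMA Lefschetz} the space $B_2/yB_1$ is a line, so multiplication defines a nonzero symmetric bilinear form $q$ on $B_1$, with $y$ in its kernel. A dimension count shows that reduction modulo $x,y$ maps $I_2$ isomorphically onto the hyperplane $q^\perp\subset\operatorname{Sym}^2Z$.

\smallskip
\textit{Step 1: $\rank q\geq2$.} If $q$ has rank one, then $\V(I_2)$ meets the general subspace $x=y=0$ in a single point. So $\V(I_2)$ has a unique component of dimension two, which is a real plane. Let $U\neq 0$ be the space of linear forms vanishing on this plane. Then $\dim UA_1=2n-6$. By Lemma \ref{LEMMA Lefschetz} and the injectivity of $x$, the map $U\otimes\RR[x,y]_{k-1}\to UA_{k-1}$ is injective for $k\leq d-1$. It is therefore surjective for $k=2$, and hence for all $k$.

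It follows that the restriction $\bar I$ of $I$ to the plane has $\codim\bar I_d\geq 3d-2$, and $\codim \bar I_3=9$ if $d\geq4$. In either case $\bar I_d$ lies in an ideal generated by three ternary forms of degrees $3,d,d$. Such an ideal never contains all forms of degree $2d$, since a general one does not. So some nonzero functional vanishes on $I_dS_d+US_{2d-1}$. It is a multiple of $\ell$, which contradicts $I_1=0$.

\smallskip
\textit{Step 2: it suffices to show that $\dim R_3\geq 3n$.} Choose a basis $z_1,\dots,z_s$ of $Z_\CC$ with $q(z_s,z_s)=0\neq q(z_{s-1},z_s)$. In the reverse lexicographic order with $z_1>\dots>z_s>y>x$, the leading monomials of $I_2$ are all the $z_iz_j$ except $z_{s-1}z_s$. So $R_\CC$ is generated over $\CC[x,y]$ by $1,z_1,\dots,z_s,z_{s-1}z_s$, and $\dim R_k\leq nk$ for $k\geq1$.

If $\dim R_3=3n$, then the S-pairs of degree $3$ reduce to zero. The remaining pairs have coprime leading monomials, so the quadrics form a Gr\"obner basis and $R_\CC$ is free on the listed generators. Thus $R$ is Cohen--Macaulay of dimension two, with $\dim R_k=nk$. The image of $I_d$ in $R_d$ is spanned by two forms $f,g$, which are a regular sequence because $I_d$ has no zeros. The ring $R/(f,g)$ surjects onto $A$, and both have Hilbert series \eqref{EQN Series}. So $A=R/(f,g)$, and $R$ is Gorenstein because $A$ is.

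For $d\geq4$ we have $\dim R_3\geq h_3=3n$, and we are done. From now on $d=3$. Put $B'=R/xR$. Then $B'_k=B_k$ for $k\leq 2$, and $B'_3=yB_2$ by the list of generators. For $c\in B_1$ let $N(c)$ be the kernel of $c:B_2\to B'_3$. For general $c$ it has dimension $3n-\dim R_3\leq2$. Assume for contradiction that $N(y)\neq0$.

\smallskip
\textit{Step 3: $N(y)$ is spanned by the spaces $N(y)\cap N(c)$ with $c$ general.} For $p\in q^\perp$ define $u(p)\in B_1$ by $p=y\,u(p)$ in $B_2$. The relations of $B'$ are the quadrics $p-y\,u(p)$. So $N(y)$ consists of the elements $\sum a_iu(p_i)$, where $\sum a_i\otimes p_i\in Z\otimes q^\perp$ is a linear syzygy. If $a,b,c\in Z$ and $q(a,c)=q(b,c)=0$, then $a\otimes bc-b\otimes ac$ is such a syzygy. It gives $w=a\,u(bc)-b\,u(ac)$, and
$$cw=y\,u(ac)u(bc)-y\,u(bc)u(ac)=0.$$
So $w\in N(c+ty)$ for all $t$. It remains to see that these special syzygies, with $c$ general, span all linear syzygies.

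Take a functional on the kernel of $Z\otimes \operatorname{Sym}^2Z\to\operatorname{Sym}^3Z$. It is determined by its values $\alpha_c(a,b)$ on the elements $a\otimes bc-b\otimes ac$. Here $\alpha_c$ is a $2$-form depending linearly on $c$, and its cyclic sum over $a,b,c$ is zero. If the functional kills the special syzygies, then $q_c\wedge\alpha_c=0$ for all $c$, where $q_c=q(c,\cdot)$.

Diagonalize $q$ in coordinates $\epsilon_1,\dots,\epsilon_s$, with the nonzero entries first. If $\rank q\geq3$, exactness of the Koszul complex gives $\alpha_c=\lambda\wedge q_c$ with $\lambda\in Z^*$. If $\rank q=2$ there may be an extra term $\kappa(c)\,\epsilon_1\wedge\epsilon_2$, with $\kappa$ in the span of $\epsilon_3,\dots,\epsilon_s$, but the cyclic identity forces $\kappa=0$. So the functional is the restriction of $\lambda\otimes q$, and it kills all linear syzygies.

\smallskip
\textit{Step 4: there is a subspace $N_0\supset N(y)$ of $B_2$ with $\dim N_0\leq 3$ and $B_1N_0=yN_0$ in $B'_3$.} If $N(c)$ is the same for all general $c$, take $N_0=N(y)$. Otherwise Step 3 shows that the general $N(c)$ are planes which meet pairwise in lines and have no common line. They therefore lie in a space $N_0$ of dimension $3$. The maps $c:N_0\to B_3'$ form a linear space of maps of rank at most one. Their kernels vary, so they have a common image, as required.

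\smallskip
\textit{Step 5.} Let $\bar B=B'/(N_0)$. Then $y:\bar B_2\to\bar B_3$ is bijective, and $\bar B_2\neq0$ since $n\geq4$. For $b\in B_1$ consider the operator $T_b=y^{-1}b$ on $\bar B_2$. The commutators of these operators vanish on $yB_1$. Choose $w\in\bar B_2$ with $ab\equiv q(a,b)w$ modulo $yB_1$ for all $a,b$, and put $K(a,b)=[T_a,T_b]w$. The Jacobi identity applied to $yc$ gives $K\wedge q_c=0$ for all $c$.

If $\rank q\geq3$, then $K=0$ and all $T_b$ commute. If $\rank q=2$, then the $T_b$ with $b\in\ker q$ commute with all the others, and the two remaining operators have a commutator of rank at most one. Two complex matrices with such a commutator have a common eigenvector, by Laffey's theorem \cite{Laf}. We apply this to the transposes, on a joint eigenspace of the central ones.

In both cases we obtain a nonzero complex functional $\varphi$ on $\bar B_3$ and a point $p$ with $x(p)=0$, $y(p)=1$, such that $\varphi(bv)=b(p)\varphi(yv)$ for all $b\in B_1$, $v\in\bar B_2$. So $\varphi$ is a multiple of evaluation at $p$, and $I_2$ vanishes at $p$. Since $x$ is general, $\V(I_2)$ contains a curve. As $I_3$ has no zeros, $S_1I_2$ has codimension at least $2$ in $I_3$. Hence $\dim R_3\geq h_3+2=3n$, contrary to $N(y)\neq0$.
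\end{proof}

\section{Proof of the Rank Inequality}\label{SEC Rank}

For a flat product put $J=J(V,M)$ and
$$c=\dim V+\dim M-\dim J\geq 1.$$
The general fiber of $\mu:X\to J$ has dimension $c-1$. We will show that $c\leq2$ for extreme products, which implies Theorem \ref{THM Rank}.

A null pair has two \textit{blocks}, the flat products $U\times M/F\to UM$ and $V/U\times F\to VF$. For $u\in U$ and $g\in F$ we have
\begin{equation}\label{EQN Limit}
uf+bg=\lim_{t\to0}\,(u+tb)(f+t^{-1}g),
\end{equation}
so $J(U,M)+J(V,F)\subset J$. If equality holds, we call the pair \textit{admissible}. In that case $H=UM\oplus VF$, and the projection $P$ onto $UM$ is also called admissible. The number $c$ is then the sum of the corresponding numbers for the two blocks, so $c\geq2$.

If $T\succeq0$ is Hankel, then $(a,f)\mapsto T^{1/2}(af)$ is a flat product with values in $\im T$. We call it the \textit{$T$-part}. It is extreme exactly when $T$ spans an extreme ray of the cone of positive semidefinite Hankel operators, and then we call $T$ extreme. We record four facts.

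\begin{enumerate}
\item[(i)] Hankel operators commute with admissible projections. Indeed $\ip{T(uf)}{bg}=\ip{T(ug)}{bf}=0$ for $u\in U$, $g\in F$.
\item[(ii)] Let $T\succeq0$ be Hankel. If $P$ is admissible and not scalar on $\im T$, then it restricts to an admissible projection of the $T$-part. To see this, apply $T^{1/2}$ to $J=J(U,M)+J(V,F)$ and enlarge the images of $U$ and $F$ to a null pair.
\item[(iii)] Let $H^+$ be the quotient of $V\otimes M$ by the sum of all admissible $U\otimes F$, and let $J^+\subset H^+_\CC$ be the closure of the image of $X$. By Lemmas \ref{LEMMA Finite} and \ref{LEMMA Poles}, the class $[a\otimes f]$ has no poles on any irreducible curve in a general fiber of $\mu$, so it is constant there. Hence $J^+\to J$ is generically finite.
\item[(iv)] If $c\geq2$, the spaces $U$ of admissible pairs span $V$. Otherwise a linear form $\alpha\neq0$ kills them all. By (iii), $\alpha(a)f$ is then constant on a curve in the fiber through a general point $a\otimes f$. This is impossible, as $af$ is also constant and $f$ is not a zero divisor.
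\end{enumerate}

Let $\Alg$ be the unital algebra generated by the admissible projections. It is closed under transposition, hence semisimple. For each joint eigenvalue $\chi$ of these projections let $\Pi_\chi$ be the orthogonal projection onto the joint eigenspace. It is central in $\Alg$ and is a polynomial in $\sum_P(P-\chi(P))^2$. The projection $E=1-\sum\Pi_\chi$ generates the commutator ideal of $\Alg$.

\begin{lemma}\label{LEMMA Center}
Every $\Pi_\chi$ is Hankel. If $E=1$, then $J=H_\CC$ and every symmetric operator commuting with $\Alg$ is Hankel.
\end{lemma}
\begin{proof}
\textit{Step 1: a parametrization of $J^+$.} Since $J=PJ\times(1-P)J$ for admissible $P$, the tangent spaces of $J$ are $\Alg$-submodules. Fix a general point of $J^+$ and let $\Theta$ be the tangent space of $J$ at its image. An $\Alg$-linear projection $H_\CC\to\Theta$ gives local coordinates $v$ on $J$ and, by (iii), on $J^+$. So $J^+$ is locally parametrized by a holomorphic map $\sigma(v)$, homogeneous of degree one.

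For an admissible pair, the sums $[u\otimes f]+[b\otimes g]$ lie in $J^+$, as in \eqref{EQN Limit}. They are dense there, since their images are dense in $J$. Choosing local sections over $J(U,M)$ and $J(V,F)$, we see that $\sigma(v)$ is a function of $Pv$ plus a function of $(1-P)v$. Thus $P$ is self-adjoint for $d^2\sigma$, and so is every $\Pi_\chi$. Therefore $\sigma$ is a sum of functions of the separate variables $Ev$ and $\Pi_\chi v$. By Euler's formula we may take these to be $d\sigma(Ev)$ and $d\sigma(\Pi_\chi v)$. They map to $Ee$ and $\Pi_\chi e$, where $e\in J$ is the image of $\sigma(v)$.

Differentiating again, we get for admissible $P,P'$
$$d^3\sigma(PP'v_1,v_2,v_3)=d^3\sigma(v_1,Pv_2,P'v_3)=d^3\sigma(P'Pv_1,v_2,v_3).$$
The kernel of $d^3\sigma$ is a submodule, so it contains $E\Theta$. The function of $Ev$ is thus a polynomial, and it is linear by homogeneity. Since $J$ spans $H_\CC$, we get $E\Theta=EH_\CC$. In summary, near a general point,
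\begin{equation}\label{EQN Param}
[a\otimes f]=\Lambda(Ee)+\sum_\chi\sigma_\chi(\Pi_\chi e),\qquad e=af,
\end{equation}
where $\Lambda$ is linear, the $\sigma_\chi$ are homogeneous of degree one, and the arguments vary independently, with $Ee$ ranging over an open subset of $EH_\CC$.

\smallskip
\textit{Step 2: the case $E=1$.} For symmetric $T$ commuting with $\Alg$ put
$$D_T(a\otimes f,b\otimes g)=\ip{T(ag)}{bf}-\ip{T(af)}{bg}.$$
This symmetric form descends to $H^+$. It is skew in $a,b$ and in $f,g$, so it pairs a general point of $J^+$ to zero with the tangent space there. If $E=1$, then $J=H_\CC$, and $J^+$ is linear by \eqref{EQN Param}. Hence $J^+=H^+_\CC$ and $D_T=0$.

\smallskip
\textit{Step 3.} Let $V_\chi$ and $M_\chi$ be the quotients of $V$ and $M$ by the kernels of the product $\Pi_\chi(af)$. We claim that $a_\chi\otimes f_\chi$ depends locally only on $\Pi_\chi e$. This is clear if $V_\chi$ or $M_\chi$ is a line, since the product is then injective on $V_\chi\otimes M_\chi$. So assume that neither is a line.

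Each admissible $U\otimes F$ maps to zero in $V_\chi\otimes M_\chi$. By \eqref{EQN Param} we have $a_\chi\otimes f_\chi=\Phi(\Pi_\chi e)+\Phi'(e-\Pi_\chi e)$ with $\Phi\neq0$. By homogeneity all linear combinations of $\Phi$ and $\Phi'$ have rank at most one. If $\Phi'\neq0$, they share a factor on an open set, say the left one. The line $\CC a_\chi$ is then a function of $\Pi_\chi e$ alone and also of $e-\Pi_\chi e$ alone. So it is constant, which is absurd.

\smallskip
\textit{Step 4.} Fix a general $a\otimes f$. Let $V^\sharp\subset V_\CC$ consist of all $b$ with $b_\psi\in\CC a_\psi$ for every joint eigenvalue $\psi$, and define $M^\sharp$ likewise using $f$. Suppose that a tangent vector $ag+bf$ has $\Pi_\psi(ag+bf)=t_\psi\Pi_\psi e$ for all $\psi$. Then Step 3 and Euler's formula give $a_\psi\otimes g_\psi+b_\psi\otimes f_\psi=t_\psi\, a_\psi\otimes f_\psi$, so $b\in V^\sharp$ and $g\in M^\sharp$. Hence $EH_\CC\subset aM^\sharp+V^\sharp f$, and for a fixed $\chi$ we can write $\Pi_\chi e=ag_0+b_0f$ with $b_0\in V^\sharp$, $g_0\in M^\sharp$.

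The form $D_{\Pi_\psi}$ factors through $V_\psi\otimes M_\psi$, and $D_E=-\sum D_{\Pi_\psi}$. So all these forms vanish when both entries from $V$ lie in $V^\sharp$, or both entries from $M$ lie in $M^\sharp$. Moreover, for all $b$ and $g$,
\begin{equation}\label{EQN Pairing}
D_{\Pi_\chi}(a\otimes f,b\otimes g)=-D_E(a\otimes g_0+b_0\otimes f,\,b\otimes g)=-\ip{E(ag)}{bg_0}-\ip{E(b_0g)}{bf}.
\end{equation}
Give $EH_\CC\oplus EH_\CC$ its standard symplectic form and put
$$\gamma(g)=\big(E(ag),E(b_0g)\big),\qquad \gamma'(b)=\big(E(bf),-E(bg_0)\big).$$
The images of $\gamma$ and $\gamma'$ are isotropic, and the pairing of $\gamma(g)$ with $\gamma'(b)$ is \eqref{EQN Pairing}. So $\Gamma=\gamma(M^\sharp)+\gamma'(V^\sharp)$ is orthogonal to both images. It projects onto the first summand $EH_\CC$, so it is Lagrangian and contains both images. Thus \eqref{EQN Pairing} vanishes, and $D_{\Pi_\chi}=0$.
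\end{proof}

\begin{lemma}\label{LEMMA Rays}
Assume that $c\leq2$ for all extreme products of rank at most $r$. Let $P$ be an admissible projection of a flat product of rank at most $r$. Then, up to scaling, there are only finitely many extreme $T$ such that $P$ is not scalar on $\im T$.
\end{lemma}
\begin{proof}
We use induction on the rank. Suppose first that there is a joint eigenvalue $\chi$. If $T$ is Hankel and $\varepsilon$ is small, the product is also flat for the inner product $\ip{(1+\varepsilon T)\,\cdot}{\cdot}$, with the same admissible projections and the same $\Pi_\chi$. Lemma \ref{LEMMA Center} then shows that $T\Pi_\chi$ is Hankel. So an extreme $T$ has image in $\im\Pi_\chi$, where $P$ is scalar, or in $\ker\Pi_\chi$. By (ii) we can apply induction to the $(1-\Pi_\chi)$-part.

Now let $E=1$. By (i) and Lemma \ref{LEMMA Center}, the extreme $T$ are the multiples of the projections onto irreducible submodules. If there are infinitely many, then $H$ contains an orthogonal sum $W\oplus W$ of two isometric copies of an irreducible module. Let $w=\dim W\geq2$. Write $\mu_0,\mu_{\pi/2}$ for the two components of the product, and put $\mu_\theta=\mu_0\cos\theta+\mu_{\pi/2}\sin\theta$. Each $\mu_\theta$ is an extreme flat product with $J=W_\CC$, and it has $c=2$ by (ii) and our assumption. So its kernels $V^\theta\subset V$ and $M^\theta\subset M$ satisfy
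$$\codim V^\theta+\codim M^\theta=w+2.$$
By semicontinuity both codimensions are constant, so the kernels vary smoothly. Differentiating $\mu_\theta(v_\theta,g)=0$ at $\theta=0$, for $v_\theta\in V^\theta$ and $g\in M^0$, gives $\mu_{\pi/2}(V^0,M^0)=0$.

The part on $W\oplus W$ has $\dim J=2w$ and $c\geq2$. Hence the codimensions of $V^0\cap V^{\pi/2}$ and $M^0\cap M^{\pi/2}$ add up to at least $2w+2$. It follows that the images of $V^0$ and $M^0$ in $V/V^{\pi/2}$ and $M/M^{\pi/2}$ have total codimension at most $2$.

But in an extreme product of rank at least $2$, both members of a null pair have codimension at least $2$. Indeed, if $U$ is a hyperplane and $0\neq h\in VF$, then the bilinear form $\ip{h}{af}$ has rank one, so $hh^T$ is Hankel. As $\mu_{\pi/2}$ has a null pair, both of its factors have dimension at least $3$. The two images above are therefore nonzero and lie in a null pair. This is a contradiction.
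\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Rank}]
Suppose there is an extreme product with $c\geq3$, and take one of least rank. By (iv) it has an admissible pair $(U_1,F_1)$, with projection $P_1$. After exchanging $V$ and $M$ if necessary, the block $V/U_1\times F_1$ has $c\geq2$. Let $(U_2/U_1,F_2)$ be any admissible pair of this block. Then
$$J=J(U_1,M)+J(U_2,F_1)+J(V,F_2),\qquad J(U_1,M)+J(U_2,F_1)\subset J(U_2,M).$$
So $(U_2,F_2)$ is admissible, with projection $P_2$ onto $K=U_2M\neq H$. Also $P_1$ restricts to an admissible projection of the block $\mathcal B:U_2\times M/F_2\to K$.

Lemma \ref{LEMMA Rays}, applied to $\mathcal B$ and $P_1$, gives finitely many operators $T$ up to scaling. For each of them consider the subspace
$$V_T=\{b\in V\mid \text{there is } u\in U_2 \text{ with } TP_2(bf)=T(uf)\text{ for all }f\in M\}.$$
It is proper, since otherwise $TP_2$ would be a nonzero singular Hankel operator on $H$.

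Choose $b$ outside all the $V_T$. The product $\mathcal B_b:(U_2+\RR b)\times M\to K$ given by $P_2(af)$ is flat, and it has the same variety $P_2J$ as $\mathcal B$. Write the identity of $K$ as a sum of extreme Hankel operators $T_i$ of $\mathcal B_b$. They are also Hankel for $\mathcal B$, so they commute with $P_1$.

Suppose that $P_1$ is not scalar on $\im T_i$. The $T_i$-part of $\mathcal B$ then has $c\geq2$ by (ii), while the $T_i$-part of $\mathcal B_b$ has $c\leq2$ by minimality. They have the same variety, so on this part $b$ acts as an element of $U_2$. The two parts thus coincide. So $T_i$ is extreme for $\mathcal B$ and $b\in V_{T_i}$, contrary to the choice of $b$.

Hence $P_1|_K$ is a sum of some of the $T_i$, and
$$\ip{P_1(uf)}{bg}=\ip{P_1(ug)}{bf}\qquad\text{for all } u\in U_2,\ f,g\in M.$$
This holds for general $b$, and so for all $b$. By (iv) the spaces $U_2$ span $V$. Therefore $P_1$ is Hankel, which contradicts extremality.
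\end{proof}

\end{document}
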